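\documentclass[a4paper,twoside,11pt,reqno]{amsart}

\usepackage[headings]{fullpage}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=red,citecolor=black,urlcolor=black}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem*{selconj}{Selmer section conjecture}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
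\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\fcov}{\mathrm{f\text{-}cov}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Fermat's Last Theorem for Selmer sections over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an arbitrary number field. We prove that for all exponents $n$ outside a set of density zero, every Selmer section over $k$ of the projective or affine Fermat curve of exponent $n$ comes from a trivial solution of the Fermat equation.
\end{abstract}
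\maketitle
\tableofcontents

\section{Introduction}
The \'etale fundamental group of a smooth, geometrically connected curve $U$ over a field $k$ of characteristic zero is an extension
\[1\to \pi_1(U_{\bar k})\to \pi_1(U)\to \Gal_k\to 1.\]
Its continuous splittings, taken modulo conjugation by $\pi_1(U_{\bar k})$, are the \textit{sections} of $U/k$. Geometry supplies two kinds. A point $x\in U(k)$ gives a \textit{rational} section $s_x$. A $k$-rational point on the boundary of $U$ gives \textit{cuspidal} sections, namely those which land in one of its decomposition groups. Grothendieck's section conjecture \cite{Gro97} says that a hyperbolic curve over a number field has no other sections.

A section over a number field $k$ is a \textit{Selmer section} if it becomes rational or cuspidal over every completion $k_v$. The local-to-global part of Grothendieck's conjecture is thus the following statement.

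\begin{selconj}
Every Selmer section of a hyperbolic curve over a number field is rational or cuspidal.
\end{selconj}

By work of Stoll \cite{Sto07}, this holds for curves with a non-constant map to an abelian variety whose Mordell--Weil and Tate--Shafarevich groups are finite. For general projective curves of genus at least two, Betts and Stix \cite{BS25} show that Selmer sections give only finitely many local points at each finite place, provided that $k$ has no CM subfield. This paper is about the Fermat curves
\[F_n\colon X^n+Y^n+Z^n=0 \qquad\text{and}\qquad V_n=F_n\setminus\{XYZ=0\}.\]
Steklov \cite{Ste26} proved that all Selmer sections of $V_\ell$ over $\Q$ are cuspidal when $\ell\geq 7$ is prime. Zhou \cite{Zho26} then treated the projective curves $F_n/\Q$ for all $n\geq4$, and reports that the preprint \cite{Hex26} covers $V_n/\Q$ for all $n\geq 3$. The proofs of Steklov and Zhou go through Serre's modularity conjecture and through Stoll's theorem on modular curves over $\Q$. Neither input is available over a general number field. We remove the restriction on the field, for almost all exponents.

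\begin{theoremA}[see Corollary \ref{cor:fermat}]
Let $k$ be a number field. For all $n$ outside a set of natural density zero, the following hold.
\begin{enumerate}
\item Every Selmer section of the projective Fermat curve $F_n/k$ is rational. It comes from a point with $XYZ=0$, or from a point with $[X^n:Y^n:Z^n]=[1:\omega:\omega^2]$ for a primitive cube root of unity $\omega\in k$.
\item Every Selmer section of the affine Fermat curve $V_n/k$ is cuspidal or comes from a point of the second kind. In particular, if $\sqrt{-3}\notin k$, then all Selmer sections of $V_n/k$ are cuspidal.
\end{enumerate}
\end{theoremA}

Points of the second kind do occur, for instance $[1:\omega:\omega^2]$ when $3\nmid n$. The theorem is unconditional, and no assumption is made on the degree, the signature or the units of $k$. The set of exponents can even be chosen independently of $k$, up to finitely many exceptions for each $k$ (Corollary \ref{cor:oneset}). For rational points over $\Q$, the corresponding density statement was deduced from the Mordell conjecture by Granville \cite{Gra85} and Heath-Brown \cite{HB85}. Our argument does not use the Mordell conjecture.

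The proof also allows coefficients. Call a triple $(a,b,c)\in(k^\times)^3$ \textit{admissible} if, whenever $a\xi+b\eta+c=0$ for roots of unity $\xi,\eta\in\bar k$, the elliptic curve $y^2=x(x-1)(x+a\xi/c)$ has complex multiplication over $\bar k$. The condition is empty if there is no such relation. It holds for all $a,b,c\in\Q^\times$ with $\pm a\pm b\pm c\neq0$, see Lemma \ref{lem:torsion}.

\begin{theoremB}[see Theorem \ref{thm:main}]
Let $k$ be a number field and $(a,b,c)$ an admissible triple. For all $n$ outside a set of natural density zero, the Selmer section conjecture holds for every hyperbolic curve over $k$ with a non-constant $k$-morphism to the projective curve
\[aX^n+bY^n+cZ^n=0,\]
and the finite descent obstruction cuts out exactly the $k$-rational points of the latter curve.
\end{theoremB}

A proof of the $p$-adic section conjecture for projective curves has been announced in \cite{Ope26}. Theorems A and B do not depend on it. Granting it, the Selmer condition can be dropped, as in \cite{Zho26}.

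\begin{theoremC}[see Corollary \ref{cor:full}]
Assume the section conjecture for projective curves of genus at least two over $p$-adic fields. Then, in the situation of Theorem B, every section of the curves in question is rational or cuspidal. In particular, over any number field, Grothendieck's section conjecture holds for $F_n$ and $V_n$ for almost all $n$.
\end{theoremC}

We do not reach all exponents. Over a general number field our method gives nothing for prime $n$, and for $k=\Q$ Theorem A does not recover the results of \cite{Ste26,Zho26}. A version of Theorem A for all large primes would contain the asymptotic Fermat conjecture over every number field. As far as we know this is open even for rational points; see \cite{FS15,SS18} for partial and conditional results.

\subsection{Method of proof}
Following \cite{Ste26}, we attach Galois representations to sections by means of the Legendre family. As in \cite[Proposition 3.1]{Zho26}, for an odd prime $\ell\mid n$ the action on the lines in its $\ell$-torsion is unramified along the boundary of $V_n$. A section $s$ of $F_n/k$ therefore gives a homomorphism
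\[\rhobar_{s,\ell}\colon \Gal_k\to\PGL_2(\F_\ell).\]
Over $\Q$, modularity forces $\rhobar_{s,\ell}$ to be reducible for Selmer sections. We instead fix $\ell$ and let $n$ vary over its multiples. The ramification of $\rhobar_{s,\ell}$ is then bounded independently of $n$ and $s$, so only finitely many homomorphisms can occur.

We exclude the unwanted ones with auxiliary primes $p=mt+1$, where $t\mid n$ and $m$ is small. Modulo most such primes the Fermat equation has only trivial solutions, and then Frobenius has a fixed point on $\P^1(\F_\ell)$. Primes of this shape go back to Sophie Germain and Wendt, and were combined with Frey curves by Kraus \cite{Kra98} and Halberstadt--Kraus \cite{HK02}. We show that almost every $n$ has an auxiliary prime in any prescribed Chebotarev class. It follows that, for almost all multiples $n$ of $\ell$, the image of $\rhobar_{s,\ell}$ has an orbit of size at most $60$ on $\P^1(\F_\ell)$. Hence $s$ gives a Selmer section of $X_0(\ell)$ over an extension of $k$ of degree at most $60$.

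\subsection{The use of traces}
Over this extension we know of no quotient of $J_0(\ell)$ of rank zero. We therefore take the trace down to $\Q$ and use Mazur's Eisenstein quotient \cite{Maz77}. For rational points, summing conjugates in a quotient of rank zero is the idea of Kamienny \cite{Kam92} and Merel \cite{Mer96}. For a section it shows that, at every prime $p$, the $d=[k:\Q]$ local $j$-invariants above $p$ form a point of a closed subset $W_\ell\subset(\P^1_\Q)^d$ which does not depend on $p$.

For $d\geq2$ the set $W_\ell$ is infinite, see Remark \ref{rem:infinite}. However, a monodromy argument at the cusps shows that a given curve lies in $W_\ell$ for only finitely many $\ell$. Almost every $n$ has $d$ prime divisors which are so widely spaced that each one lowers the dimension of the intersection of the sets $W_\ell$. The local points of $s$ are then confined to a finite subscheme, and a theorem of Stoll shows that $s$ is rational.

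\subsection{Outline of the paper}
Section \ref{sec:selmer} collects the facts on Selmer sections that we need. In Section \ref{sec:traces} we construct the sets $W_\ell$ and study their intersections. Section \ref{sec:primes} produces the auxiliary primes. Section \ref{sec:fermat} applies both tools to Fermat curves and proves the theorems.

\subsection*{Notation}
From now on $k$ is a number field, with ring of integers $\cO_k$. For a finite place $v$ we write $\cO_v$ and $\F_v$ for the valuation ring and the residue field of $k_v$. A \textbf{curve} is smooth, separated and geometrically connected. Densities of sets of positive integers are natural densities, and \textbf{almost all} means all outside a set of density zero. The letters $\ell$ and $p$ denote primes, and $\varphi$ is Euler's function.

\section{Selmer sections and their local points}\label{sec:selmer}
\begin{defi}
Let $U/k$ be a curve with smooth completion $C$, and let $s$ be a Selmer section of $U/k$. A family of \textbf{local points} of $s$ consists of a point $x_v\in C(k_v)$ for every place $v$, such that $s_{k_v}$ is the rational section of $x_v$ or a cuspidal section based at $x_v$.
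\end{defi}
We always equip a Selmer section with such a family. Our statements hold for every choice.

If $K/k$ is finite, then $s_K$ is a Selmer section, with local point $x_v$ at each place $w\mid v$. Let $f$ be a morphism from $U$ to a projective curve. It extends to $C$, and a cuspidal section of $U$ based at $y$ maps to the section $s_y$ of $C$. Thus $f(s)$ is a Selmer section with local points $f(x_v)$. The next lemma is standard, compare \cite[Lemma 2.1]{Zho26}.

\begin{lem}\label{lem:lift}
Let $s$ be a Selmer section of a projective curve $C/k$ with local points $x_v$. Let $C'\to C$ be finite \'etale, and let $\Gal_k$ act on the fibre $\Omega$ over the base point through a representative of $s$.
\begin{enumerate}
\item For every $v$, the $\Gal_{k_v}$-set $\Omega$ is isomorphic to the geometric fibre of $C'$ over $x_v$.
\item If $\Gal_k$ has a fixed point on $\Omega$, then some connected component of $C'$ is geometrically connected and has a Selmer section whose local points lie above the $x_v$.
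\end{enumerate}
\end{lem}
\begin{proof}
Choose an \'etale path from $x_v$ to the base point for which $s_{x_v}$ is equal, and not merely conjugate, to the restriction of $s$ to $\Gal_{k_v}$. Transport along this path gives (1).

The stabilizer in $\pi_1(C)$ of a fixed point $z\in\Omega$ is $\pi_1(C'',z)$, where $C''$ is the component of $C'$ through $z$. This subgroup contains $s(\Gal_k)$. Hence $C''$ is geometrically connected and $s$ defines a section $s''$ of $C''$. Under (1), the point $z$ corresponds to a $k_v$-point $x_v''$ above $x_v$. The chosen path lifts to a path from $x''_v$ to $z$, and for this lift the section of $x_v''$ is the restriction of $s''$.
\end{proof}

We write $C(\A_k)_\bullet^{\fcov}$ for the set of adelic points of a projective curve $C$ that survive descent under all finite \'etale group schemes. As in \cite{Sto07}, only the connected component is recorded at an infinite place. If $C$ has positive genus, these are exactly the families of local points of Selmer sections \cite[Theorem 11]{HS12}. We will use the following criterion, see \cite[Theorem 8.2]{Sto07} and \cite[Theorem 4 and Corollary 5]{Sti15}.

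\begin{thm}[Stoll, Stix]\label{thm:support}
Let $C/k$ be a projective curve of positive genus and $\Sigma\subset C$ a finite closed subscheme.
\begin{enumerate}
\item A point $(x_v)\in C(\A_k)_\bullet^{\fcov}$ with $x_v\in\Sigma(k_v)$ for all finite $v$ lies in $\Sigma(k)$.
\item Let $U\subset C$ be a hyperbolic open subcurve. A Selmer section of $U/k$ whose local points at all finite places lie in $\Sigma$ is rational or cuspidal.
\end{enumerate}
\end{thm}

\section{Traces on the Eisenstein quotient}\label{sec:traces}
\subsection{The trace of a Selmer section}
Let $\ell\geq17$. The map $j\colon X_0(\ell)\to\P^1_\Q$ has degree $\ell+1$. Its ramification index is $1$ at the cusp $\infty$, is $\ell$ at the cusp $0$, and divides $6$ at every other point. Let $A_\ell/\Q$ be the Eisenstein quotient of $J_0(\ell)$, and let
\[\iota\colon X_0(\ell)\to A_\ell\]
send $y$ to the image of the class of $(y)-(\infty)$.

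\begin{thm}[Mazur, Kolyvagin--Logach\"ev]\label{thm:eisenstein}
The group $A_\ell(\Q)$ is cyclic, generated by $\iota(0)$, and its order is the numerator of $(\ell-1)/12$. The Tate--Shafarevich group of $A_\ell/\Q$ is finite.
\end{thm}
\begin{proof}
The first assertion is \cite[Theorem (4)]{Maz77}. The winding homomorphism is an isomorphism at every Eisenstein prime \cite[II, (18.10)]{Maz77}, so all newforms $f$ which occur in $A_\ell$ satisfy $L(f,1)\neq0$. The second assertion now follows from \cite{KL89}.
\end{proof}

\begin{defi}
For $r\geq1$, let $T_{\ell,r}\subset(\P^1_\Q)^r$ be the image under $j\times\dots\times j$ of
\[\{(y_1,\dots,y_r)\in X_0(\ell)^r \mid \iota(y_1)+\dots+\iota(y_r)\in A_\ell(\Q)\}.\]
\end{defi}
As $A_\ell(\Q)$ is finite and $j$ is a finite morphism, $T_{\ell,r}$ is a closed subset. It is symmetric, that is, stable under permutations of the coordinates.

Let $K$ be a number field of degree $r$, and suppose that we are given $t_w\in\P^1(K_w)$ for all finite places $w$. An embedding $\tau\colon K\to\overline{\Q}_p$ induces a place $w\mid p$ and extends by continuity to $K_w$. We put $t_\tau=\tau(t_w)$, and use the same notation for local points of other $\Q$-varieties. We say that the family $(t_w)_w$ \textbf{lies on} a symmetric closed subset $T\subset(\P^1_\Q)^r$ if, for every prime $p$, the $r$-tuple $(t_\tau)_{\tau\colon K\to\overline{\Q}_p}$ belongs to $T(\overline{\Q}_p)$.

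\begin{prop}\label{prop:trace}
Let $K$ be a number field of degree $r$, and let $s$ be a Selmer section of $X_0(\ell)_K$ with local points $y_w$. Then $(j(y_w))_w$ lies on $T_{\ell,r}$.
\end{prop}
\begin{proof}
Write $A=A_\ell$. For $N\geq1$, the pullback of $[N]\colon A\to A$ along $\iota$ is an $A[N]$-torsor, so it has a class in $\rH^1(\pi_1(X_0(\ell)_K),A[N])$. Let $\alpha_N\in\rH^1(K,A[N])$ be the pullback of this class along $s$. The restriction of $\alpha_N$ to $K_w$ is the Kummer class of $\iota(y_w)$.

Let $\beta_N\in\rH^1(\Q,A[N])$ be the corestriction of $\alpha_N$. Its restriction to $\Q_p$, for $p\leq\infty$, is the sum of the local corestrictions at the places $w\mid p$. Corestriction commutes with connecting homomorphisms, so this sum is the Kummer class of
\[Q_p=\sum_{w\mid p}\Tr_{K_w/\Q_p}\iota(y_w)\in A(\Q_p).\]
Thus $\beta_N$ lies in the Selmer group $\Sel_N(A/\Q)$, and the $\beta_N$ are compatible as $N$ varies. By Theorem \ref{thm:eisenstein} we have $\varprojlim_N\Sel_N(A/\Q)=A(\Q)$. Hence there is one point $Q\in A(\Q)$ whose Kummer class is $\beta_N$ for all $N$.

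For finite $p$ it follows that $Q_p-Q\in\bigcap_N NA(\Q_p)$. This intersection is zero, because $A(\Q_p)$ is profinite. So $\sum_\tau\iota(y_\tau)=Q_p=Q$ lies in $A(\Q)$, as required.
\end{proof}

\subsection{Curves along which the trace is constant}
The next proposition uses that the order of the cuspidal point $\iota(0)$ grows with $\ell$.

\begin{prop}\label{prop:curve}
Let $B/\CC$ be a projective curve and $f=(f_1,\dots,f_r)\colon B\to(\P^1_\CC)^r$ a non-constant morphism. Suppose that $\ell>12r+1$ and that $\ell>\deg f_i$ for all $i$. Then $f(B)$ is not contained in $T_{\ell,r}$.
\end{prop}
\begin{proof}
Suppose that it is. Choose a finite, possibly ramified, Galois cover of projective curves $\pi\colon B'\to B$ with group $G$, so large that for each non-constant $f_i$ the set
\[\Omega_i=\{y\colon B'\to X_0(\ell)_\CC\mid j\circ y=f_i\circ\pi\}\]
has $\ell+1$ elements. For constant $f_i$ the same formula defines a set of constant maps. The group $G$ acts on each $\Omega_i$ by $gy=y\circ g^{-1}$. Applying the definition of $T_{\ell,r}$ to the geometric generic point of $B$, we find $y_i\in\Omega_i$ such that $\sum_i\iota\circ y_i$ is a constant map, with value $Q$ say. Then
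\begin{equation}\label{eq:constant}
\sum_{i=1}^r\iota\circ(gy_i)=Q\qquad\text{for all }g\in G.
\end{equation}

Choose $z\in B(\CC)$ such that the set
\[I=\{i\mid f_i\text{ is non-constant and has a pole at }z\}\]
is non-empty, and choose $z'\in B'(\CC)$ above $z$. Let $\gamma\in G$ be the sixth power of a generator of the inertia group of $z'$, and let $H\subset G$ be the normal subgroup generated by $\gamma$. If $f_i$ is non-constant, with ramification index $\nu_i$ at $z$, then $\gamma$ acts on $\Omega_i$ as the $6\nu_i$-th power of a generator of the local monodromy of $j$ around $f_i(z)$.

Step 1: For $i\notin I$, the group $H$ acts trivially on $\Omega_i$.

This is clear if $f_i$ is constant. Otherwise $f_i(z)\neq\infty$, so the local monodromy has order dividing $6$. Thus $\gamma$, and with it $H$, lies in the kernel of the action of $G$ on $\Omega_i$.

Step 2: For $i\in I$, the group $H$ acts transitively on $\Omega_i$.

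Since $j$ is unramified at the cusp $\infty$, exactly one element $y_i^\infty\in\Omega_i$ sends $z'$ to $\infty$. The other $\ell$ elements send $z'$ to the cusp $0$. We have $\nu_i\leq\deg f_i<\ell$, so $6\nu_i$ is prime to $\ell$. Hence $\gamma$ fixes $y_i^\infty$ and permutes the other elements in one cycle of length $\ell$. If $G$ fixed $y_i^\infty$, then $f_i$ would factor through $j\colon X_0(\ell)\to\P^1$, which is impossible as $0<\deg f_i<\ell+1$. So $G$ is transitive on $\Omega_i$. The orbits of the normal subgroup $H$ therefore all have the same size. This size divides $\ell+1$ and is at least $\ell$, which proves the claim.

Step 3: We evaluate at $z'$.

By Step 1 and \eqref{eq:constant}, the map $\sum_{i\in I}\iota\circ(hy_i)$ does not depend on $h\in H$. Its value at $z'$ is
\[(\#I-m(h))\cdot\iota(0),\qquad\text{where } m(h)=\#\{i\in I\mid hy_i=y_i^\infty\}.\]
By Theorem \ref{thm:eisenstein}, the order of $\iota(0)$ is at least $(\ell-1)/12>r$. As $0\leq m(h)\leq r$, the integer $m(h)$ does not depend on $h$. By Step 2, its average over $H$ is $\#I/(\ell+1)$. This number lies strictly between $0$ and $1$, a contradiction.
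\end{proof}

\subsection{Intersections over several levels}
Fix $d\geq1$. Let $\delta_e\colon(\P^1_\Q)^d\to(\P^1_\Q)^{de}$ be the map which repeats every coordinate $e$ times. For $\ell\geq17$ we define a symmetric closed subset
\[W_\ell=\bigcup_{e=1}^{60}\delta_e^{-1}(T_{\ell,de})\subset(\P^1_\Q)^d.\]

\begin{rem}\label{rem:infinite}
The Atkin--Lehner involution $w_\ell$ acts on $A_\ell$ by $-1$, so $\iota(y)+\iota(w_\ell y)=\iota(0)$ for all $y$. For $d\geq2$, the set $W_\ell$ thus contains the curve of points $(j(y),j(w_\ell y),\infty,\dots,\infty)$. This is why we need more than one level.
\end{rem}

\begin{prop}\label{prop:intersection}
Let $\sL$ be a set of primes $\ell\geq17$ with $\sum_{\ell\in\sL}1/\ell=\infty$, and let $\varepsilon>0$. There are finite subsets $\sL_1,\dots,\sL_d\subset\sL$ with the following properties.
\begin{enumerate}
\item The integers which have a prime divisor in each $\sL_i$ have density at least $1-\varepsilon$.
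\item The set $W_{\ell_1}\cap\dots\cap W_{\ell_d}$ is finite for all $(\ell_1,\dots,\ell_d)\in\sL_1\times\dots\times\sL_d$.
\end{enumerate}
\end{prop}
\begin{proof}
A closed subset $S\subset(\P^1_\Q)^d$ of positive dimension is contained in $W_\ell$ for only finitely many $\ell$. To see this, choose a non-constant morphism $f$ from a projective curve to $S_\CC$ and apply Proposition \ref{prop:curve} to $\delta_e\circ f$ for $1\leq e\leq60$.

We choose the $\sL_i$ one after the other, in such a way that
\[\prod_{\ell\in\sL_i}\Bigl(1-\frac1\ell\Bigr)<\frac{\varepsilon}{d}\qquad\text{and}\qquad\dim(W_{\ell_1}\cap\dots\cap W_{\ell_i})\leq d-i\]
for all $(\ell_1,\dots,\ell_i)\in\sL_1\times\dots\times\sL_i$. Suppose that $\sL_1,\dots,\sL_{i-1}$ have been chosen, where $1\leq i\leq d$. The sets $W_{\ell_1}\cap\dots\cap W_{\ell_{i-1}}$ have, in total, finitely many irreducible components of positive dimension; for $i=1$ the intersection is $(\P^1_\Q)^d$. Remove from $\sL$ the finitely many $\ell$ for which $W_\ell$ contains one of these components. Every remaining prime satisfies the condition on the dimension. The sum of their reciprocals still diverges, so a large finite set $\sL_i$ of them satisfies the condition on the product.

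This product is the density of the integers with no prime divisor in $\sL_i$, which gives (1). The case $i=d$ of the dimension bound is (2).
\end{proof}

\section{Auxiliary primes for almost all exponents}\label{sec:primes}
Let $M/\Q$ be a finite Galois extension and $\mathfrak c\subset\Gal(M/\Q)$ a conjugacy class. Let $\sP$ be the set of primes which are unramified in $M$ and have Frobenius class $\mathfrak c$. In this section implied constants may depend on $M$.

\subsection{Results from analytic number theory}
We use three known results. The first follows from the Bombieri--Vinogradov theorem of Murty and Murty \cite{MM87}. There is $\theta>0$ such that, uniformly for $m\leq z^\theta$ prime to the discriminant of $M$,
\begin{equation}\label{eq:murty}
\#\{p\in\sP\mid p\leq z,\ p\equiv1\bmod m\}=\frac{\#\mathfrak c}{[M:\Q]}\cdot\frac{\pi(z)}{\varphi(m)}+O\Bigl(\frac{z}{(\log z)^3}\Bigr).
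\end{equation}
Here $\pi(z)$ is the number of primes up to $z$.

The second is the upper bound sieve \cite[Theorem 2.3]{HR74}. Put $\psi(m)=(m/\varphi(m))^2$. For distinct positive integers $m,m'\leq\log x$ we have, with absolute implied constants,
\begin{equation}\label{eq:sieve}
\begin{aligned}
\#\{t\leq x\mid mt+1\text{ is prime}\}&\ll\psi(m)\frac{x}{\log x},\\
\#\{t\leq x\mid mt+1\text{ and }m't+1\text{ are prime}\}&\ll\psi(mm'|m-m'|)\frac{x}{(\log x)^2}.
\end{aligned}
\end{equation}

For a set $\sT$ of positive integers, let $\sM(\sT)$ be the set of positive integers with a divisor in $\sT$. The third result is the theorem of Davenport and Erd\H{o}s \cite{DE36}: the lower density of $\sM(\sT)$ is the supremum of the densities of $\sM(\sT')$ over the finite subsets $\sT'\subset\sT$.

\subsection{Existence of auxiliary primes}
The following lemma is a second moment argument of the kind used by Erd\H{o}s and Odlyzko \cite{EO79}.

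\begin{lem}\label{lem:moment}
There is $\delta>0$ such that, for all large integers $x$, at least $\delta x$ positive integers $t\leq x$ satisfy $mt+1\in\sP$ for some positive integer $m\leq\log x$.
\end{lem}
\begin{proof}
Put $L=\log x$ and $R(t)=\#\{m\leq L\mid mt+1\in\sP\}$. Let $m\leq L$ be prime to the discriminant of $M$, and apply \eqref{eq:murty} with $z=mx+1$. The main term is $\gg x/L$ and the error is $O(x/L^2)$. There are $\gg L$ such integers $m$, so
\[\sum_{t\leq x}R(t)\gg x.\]
For $m\neq m'$ we have
\[\psi(mm'|m-m'|)\leq\psi(m)\psi(m')\psi(|m-m'|)\leq\psi(m)^3+\psi(m')^3+\psi(|m-m'|)^3.\]
Every fixed power of $m/\varphi(m)$ has bounded mean value, so $\sum_{m\leq L}\psi(m)^3\ll L$. Therefore \eqref{eq:sieve} gives
\[\sum_{t\leq x}R(t)^2\ll L\cdot\frac{x}{L}+L^2\cdot\frac{x}{L^2}\ll x.\]
By the Cauchy--Schwarz inequality, $R(t)>0$ for $\gg x$ integers $t\leq x$.
\end{proof}

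In our application the integers $D_m$ below are variants of Wendt's determinant. As in the work of Adleman and Heath-Brown \cite{AHB85}, their size bounds the number of primes that have to be avoided.

\begin{prop}\label{prop:auxiliary}
Let $(D_m)_{m\geq1}$ be non-zero integers with $\log|D_m|=O(m^2)$. For almost all $n$ there are positive integers $m$ and $t$ such that
\[t\mid n,\qquad p=mt+1\in\sP\qquad\text{and}\qquad p\nmid D_m.\]
\end{prop}
\begin{proof}
Let $\sT$ be the set of $t$ for which some $m$ satisfies the last two conditions. We have to show that $\sM(\sT)$ has density one. For $y\geq2$, let $\sT_y$ consist of the elements of $\sT$ without prime divisors $\leq y$.

Step 1: For every $y$, the lower density of $\sM(\sT_y)$ is at least the constant $\delta$ of Lemma \ref{lem:moment}.

Fix $y$, let $x\to\infty$ and put $L=\log x$. Write $t=t_0t_1$, where all prime divisors of $t_0$ are $\leq y$ and all those of $t_1$ are $>y$. The sum of the reciprocals of the integers composed of primes $\leq y$ converges. Hence only $o(x)$ integers $t\leq x$ have $t_0>L$. The integer $D=\prod_{m\leq L^2}D_m$ has $O(L^6)$ prime divisors. Hence there are only $O(L^7)$ integers $t$ such that $mt+1$ is a prime divisor of $D$ for some $m\leq L$.

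By Lemma \ref{lem:moment}, there remain at least $(\delta-o(1))x$ integers $t\leq x$ for which $t_0\leq L$ and, for some $m\leq L$, the number $p=mt+1$ lies in $\sP$ and does not divide $D$. For these we have
\[p=(mt_0)t_1+1,\qquad mt_0\leq L^2,\qquad p\nmid D_{mt_0}.\]
So $t_1\in\sT_y$ and $t\in\sM(\sT_y)$.

Step 2: The set $\sM(\sT)$ has density one.

By Step 1 and the Davenport--Erd\H{o}s theorem, every $\sT_y$ has a finite subset whose set of multiples has density at least $\delta/2$. Choose such subsets $\sT^{(1)},\sT^{(2)},\dots$ in turn, each time taking $y$ larger than all elements chosen before. Elements of different subsets are then coprime. Membership in $\sM(\sT^{(i)})$ depends only on the residue modulo the product of the elements of $\sT^{(i)}$. By the Chinese remainder theorem, the integers which lie in none of $\sM(\sT^{(1)}),\dots,\sM(\sT^{(h)})$ have density at most $(1-\delta/2)^h$. Now let $h\to\infty$.
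\end{proof}

\section{Selmer sections of Fermat curves over number fields}\label{sec:fermat}
\subsection{Trivial points}
Fix $a,b,c\in k^\times$. After scaling, we may assume that they lie in $\cO_k$. In this section $F_n/k$ denotes the projective curve
\[aX^n+bY^n+cZ^n=0.\]
It carries the non-constant rational functions
\[\lambda=-\frac{aX^n}{cZ^n},\qquad 1-\lambda=-\frac{bY^n}{cZ^n},\qquad j=2^8\frac{(\lambda^2-\lambda+1)^3}{\lambda^2(\lambda-1)^2}.\]
The last one is the $j$-invariant of the Legendre curve $E_\lambda\colon y^2=x(x-1)(x-\lambda)$. For $\ell\mid n$, raising the coordinates to the power $n/\ell$ defines a morphism $F_n\to F_\ell$ which is compatible with $\lambda$ and $j$.

\begin{defi}
A \textbf{torsion solution} is a pair $(\xi,\eta)$ of roots of unity in $\bar k$ with $a\xi+b\eta+c=0$. Its \textbf{parameter} is $\lambda_0=-a\xi/c$. The triple $(a,b,c)$ is \textbf{admissible} if $E_{\lambda_0}$ has complex multiplication over $\bar k$ for all these parameters. A point of $F_n$ is \textbf{trivial} if $XYZ=0$ or if $((X/Z)^n,(Y/Z)^n)$ is a torsion solution.
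\end{defi}

\begin{lem}\label{lem:torsion}
There are at most two torsion solutions. If $a,b,c\in\Q^\times$ and $\pm a\pm b\pm c\neq0$, then every torsion solution satisfies $(a\xi/c,b\eta/c)=(\omega,\omega^2)$ for a primitive cube root of unity $\omega$, and $(a,b,c)$ is admissible.
\end{lem}
\begin{proof}
Embed $\bar k$ in $\CC$. A torsion solution is determined by its parameter, which lies on the two circles $|\lambda_0|=|a/c|$ and $|1-\lambda_0|=|b/c|$. These have at most two common points.

If $a,b,c$ are rational, then $\Gal_\Q$ permutes the torsion solutions, so $[\Q(\xi,\eta):\Q]\leq2$. By assumption $\xi$ and $\eta$ are not both rational. The relation $a\xi+b\eta+c=0$ then shows that neither is rational and that $\eta\neq\pm\xi$. This leaves only $\xi=\pm\omega$ and $\eta=\pm\omega^2$. Every $\Q$-linear relation between $\omega,\omega^2,1$ is a multiple of $\omega+\omega^2+1=0$, which gives the formula. Finally $E_{-\omega}$ has $j$-invariant $0$.
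\end{proof}

\subsection{Attaching projective representations to sections}
Let $\ell\geq17$. The equation of $F_\ell$ defines a smooth projective relative curve $\cF_\ell$ over $\cO_k[1/(2\ell abc)]$. On the open subscheme $\cV_\ell$ where $XYZ\neq0$, both $\lambda$ and $1-\lambda$ are units, so the Legendre equation defines an elliptic curve $\cE/\cV_\ell$. The action on the lines in $\cE[\ell]$ is a homomorphism
\[\rhobar_\ell\colon\pi_1(\cV_\ell)\to\PGL_2(\F_\ell).\]
The next lemma is an integral version of \cite[Proposition 3.1]{Zho26}.

\begin{lem}\label{lem:extension}
The homomorphism $\rhobar_\ell$ factors through $\pi_1(\cF_\ell)$.
\end{lem}
\begin{proof}
The scheme $\cF_\ell$ is regular. By purity of the branch locus, it suffices to show that $\rhobar_\ell$ is unramified at the points of codimension one outside $\cV_\ell$. The divisor $XYZ=0$ contains no component of a fibre, so these points lie on the generic fibre. At such a point one of $\lambda$, $1-\lambda$, $1/\lambda$ vanishes to order $\ell$, and $j$ has a pole of order $2\ell$. Over the corresponding local field $\bar k((u))$, the curve $\cE$ is thus a quadratic twist of a Tate curve whose period $q$ has valuation $2\ell$. Since $q$ is an $\ell$-th power in $\bar k((u))$, inertia acts on $\cE[\ell]$ through $\{\pm1\}$.
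\end{proof}

Let $\cY_\ell\to\cF_\ell$ be the finite \'etale cover attached to the $\pi_1(\cF_\ell)$-set $\P^1(\F_\ell)$. Over $\cV_\ell$ it classifies the subgroups of order $\ell$ of $\cE$. Its generic fibre is smooth of dimension one, so the classifying map extends to a $k$-morphism
\begin{equation}\label{eq:moduli}
\cY_{\ell,k}\to X_0(\ell)_k,
\end{equation}
which is compatible with the maps $j$ to $\P^1_k$. For $\ell\mid n$ and a section $s$ of $F_n/k$ we define, up to conjugation,
\[\rhobar_{s,\ell}\colon\Gal_k\xrightarrow{\ s\ }\pi_1(F_n)\to\pi_1(\cF_\ell)\xrightarrow{\ \rhobar_\ell\ }\PGL_2(\F_\ell).\]
In what follows, the sets $W_\ell$ are formed with $d=[k:\Q]$.

\begin{prop}\label{prop:orbit}
Let $\ell\mid n$, and let $s$ be a Selmer section of $F_n/k$ with local points $x_v$.
\begin{enumerate}
\item Let $v\nmid2\ell abc$ be a finite place, and let $\bar x_v\in\cF_\ell(\F_v)$ be the reduction of the image of $x_v$. Then $\rhobar_{s,\ell}$ is unramified at $v$. If $\cY_\ell$ has an $\F_v$-point above $\bar x_v$, then $\rhobar_{s,\ell}(\Gal_{k_v})$ has a fixed point on $\P^1(\F_\ell)$.
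\item If the image of $\rhobar_{s,\ell}$ has an orbit of size at most $60$ on $\P^1(\F_\ell)$, then $(j(x_v))_v$ lies on $W_\ell$.
\end{enumerate}
\end{prop}
\begin{proof}
Replacing $s$ by its image in $F_\ell$, we may assume that $n=\ell$.

(1) By Lemma \ref{lem:lift}(1), the $\Gal_{k_v}$-set $\P^1(\F_\ell)$ is the geometric fibre of $\cY_\ell$ over $x_v$. As $\cF_\ell$ is proper, $x_v$ extends to an $\cO_v$-point, and this fibre extends to a finite \'etale $\cO_v$-scheme. So inertia acts trivially on $\P^1(\F_\ell)$, and hence has trivial image in $\PGL_2(\F_\ell)$. The second claim is Hensel's lemma.

(2) Let $\Gal_K$ be the stabilizer of a point in an orbit of size $e\leq60$, so that $[K:k]=e$. Apply Lemma \ref{lem:lift}(2) to $s_K$ and push the resulting section forward along \eqref{eq:moduli}. We obtain a Selmer section of $X_0(\ell)_K$ whose local points satisfy $j(y_w)=j(x_v)$ for $w\mid v$. By Proposition \ref{prop:trace}, the family $(j(y_w))_w$ lies on $T_{\ell,de}$. Every embedding $k\to\overline{\Q}_p$ has exactly $e$ extensions to $K$, so $(j(x_v))_v$ lies on $\delta_e^{-1}(T_{\ell,de})$.
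\end{proof}

\subsection{Small orbits for almost all exponents}\label{subsec:small}
Throughout this subsection we assume that $(a,b,c)$ is admissible and that the following holds.
\begin{itemize}
\item[$(\ast)$] Every torsion solution is defined over $k$, and so are all geometric endomorphisms of the corresponding elliptic curve $E_{\lambda_0}$.
\end{itemize}
Let $\sL$ be the set of primes $\ell\geq17$ such that $\End(E_{\lambda_0})/\ell\simeq\F_\ell\times\F_\ell$ for all parameters $\lambda_0$. Up to finitely many exceptions, these are the primes which split in at most two given imaginary quadratic fields. Hence $\sum_{\ell\in\sL}1/\ell=\infty$. For $\ell\in\sL$, a non-trivial idempotent of $\End(E_{\lambda_0})/\ell$ cuts out a $\Gal_k$-stable line in $E_{\lambda_0}[\ell]$.

Fix $\ell\in\sL$. For $m\geq1$ we put
\[\Delta_m=\prod_{\substack{\xi,\eta\in\mu_m(\bar k)\\ a\xi+b\eta+c\neq0}}(a\xi+b\eta+c)\qquad\text{and}\qquad D_m=\mathrm{N}_{k/\Q}(2\ell abc\,\Delta_m).\]
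The product is $\Gal_k$-invariant, so $\Delta_m$ is a non-zero element of $\cO_k$. It has at most $m^2$ factors, whose complex absolute values are bounded above independently of $m$. Thus $\log|D_m|=O(m^2)$.

\begin{lem}\label{lem:local}
Let $\ell\mid n$, and let $s$ be a Selmer section of $F_n/k$. Let $p=mt+1$ be a prime with $t\mid n$ and $p\nmid D_m$, and let $v$ be a place of $k$ with $k_v=\Q_p$. Then $\rhobar_{s,\ell}(\Gal_{k_v})$ has a fixed point on $\P^1(\F_\ell)$.
\end{lem}
\begin{proof}
Since $p\nmid D_m$, the element $2\ell abc\,\Delta_m$ is a unit at $v$. By Proposition \ref{prop:orbit}(1), it suffices to find an $\F_v$-point of $\cY_\ell$ above $\bar x_v$. Write $x_v=[X:Y:Z]$ with coordinates in $\cO_v$, at least one of them a unit.

Case 1: $XYZ$ is not a unit. The completed local ring of the fibre $\cF_{\ell,\F_v}$ at $\bar x_v$ has the form $\F_v[[u]]$, and $j$ has a pole at $u=0$. Over $\F_v((u))$ the curve $\cE$ is therefore a quadratic twist of a Tate curve. The subgroup $\mu_\ell$ of the Tate curve gives a Galois-stable line in $\cE[\ell]$, that is, an $\F_v((u))$-point of $\cY_\ell$. As $\cY_\ell\to\cF_\ell$ is finite, this point extends over $\F_v[[u]]$, and we set $u=0$.

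Case 2: $XYZ$ is a unit. Since $p-1$ divides $mn$, the residues of $(X/Z)^n$ and $(Y/Z)^n$ are $m$-th roots of unity. Let $\xi,\eta\in\mu_m(k_v)$ be their Teichm\"uller lifts. Then $a\xi+b\eta+c$ is not a unit at $v$. If it were non-zero, it would be one of the factors of $\Delta_m$, which is a unit at $v$. So $(\xi,\eta)$ is a torsion solution, and $\lambda(\bar x_v)$ is the residue of its parameter $\lambda_0\in k$. The fibre of $\cE$ over $\bar x_v$ is thus the reduction of $E_{\lambda_0}$. The $\Gal_k$-stable line in $E_{\lambda_0}[\ell]$ reduces to the required $\F_v$-point.
\end{proof}

\begin{lem}\label{lem:group}
Let $G\subset\PGL_2(\F_\ell)$ be a subgroup in which every element has a fixed point on $\P^1(\F_\ell)$. Then $G$ has an orbit of size at most $60$.
\end{lem}
\begin{proof}
We use the classification of subgroups in \cite[Propositions 15 and 16]{Ser72}. If $\ell$ divides $\#G$, then $G$ fixes a point or contains $\PSL_2(\F_\ell)$. In the second case $G$ is transitive, so by Jordan's theorem it contains an element without fixed points, contrary to our assumption.

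If $\ell\nmid\#G$, then $G$ is cyclic, dihedral, or isomorphic to $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$. We may assume that $\#G>60$. Then $G$ has a non-trivial cyclic normal subgroup. A generator of it has one or two fixed points, and $G$ permutes them.
\end{proof}

\begin{prop}\label{prop:small}
For every $\ell\in\sL$ there is a set $\sB_\ell$ of density zero with the following property. If $\ell\mid n$ and $n\notin\sB_\ell$, then the local points $x_v$ of every Selmer section of $F_n/k$ are such that $(j(x_v))_v$ lies on $W_\ell$.
\end{prop}
\begin{proof}
By the theorem of Hermite and Minkowski, only finitely many continuous homomorphisms $\rho\colon\Gal_k\to\PGL_2(\F_\ell)$ are unramified at all finite places $v\nmid2\ell abc$. By Proposition \ref{prop:orbit}(1), this finite list contains $\rhobar_{s,\ell}$ for every multiple $n$ of $\ell$ and every Selmer section $s$ of $F_n/k$.

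Let $\rho$ be on the list, and suppose that $\rho(g)$ has no fixed point for some $g\in\Gal_k$. Choose a finite Galois extension $M/\Q$ which contains the fixed field of $\ker\rho$. Let $\sP$ be the set of primes attached to the conjugacy class of $g|_M$ in $\Gal(M/\Q)$. Above each $p\in\sP$ there is a prime of $M$ whose decomposition group is generated by $g|_M$. As $g$ fixes $k$, the place $v$ of $k$ below this prime satisfies $k_v=\Q_p$. Moreover $\rho(\Gal_{k_v})$ is generated by a conjugate of $\rho(g)$, so it has no fixed point.

By Proposition \ref{prop:auxiliary}, for almost all $n$ there is a prime $p=mt+1\in\sP$ with $t\mid n$ and $p\nmid D_m$. If such an $n$ is divisible by $\ell$, Lemma \ref{lem:local} shows that no Selmer section $s$ of $F_n/k$ has $\rhobar_{s,\ell}=\rho$.

Let $\sB_\ell$ be the union of the exceptional sets of $n$ for these finitely many $\rho$. If $\ell\mid n$ and $n\notin\sB_\ell$, then for every Selmer section $s$ of $F_n/k$, each element in the image of $\rhobar_{s,\ell}$ has a fixed point. We conclude by Lemma \ref{lem:group} and Proposition \ref{prop:orbit}(2).
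\end{proof}

\subsection{Proof of the main theorem}
We now drop the assumption $(\ast)$.

\begin{prop}\label{prop:finite}
Let $(a,b,c)$ be admissible and $\varepsilon>0$. There are a finite closed subset $\Phi\subset\P^1_\Q$ and a set $\sB$ of upper density at most $\varepsilon$ with the following property. If $n\notin\sB$ and $s$ is a Selmer section of $F_n/k$ with local points $x_v$, then $j(x_v)\in\Phi(k_v)$ for all finite places $v$.
\end{prop}
\begin{proof}
Base change to a finite extension of $k$ does not change the local points. We may therefore enlarge $k$, independently of $n$, and assume $(\ast)$. Apply Proposition \ref{prop:intersection} to the set $\sL$ of Section \ref{subsec:small}, with $d=[k:\Q]$. Let $\Phi$ be the union of all coordinate projections of the finite sets
\[W_{\ell_1}\cap\dots\cap W_{\ell_d},\qquad(\ell_1,\dots,\ell_d)\in\sL_1\times\dots\times\sL_d.\]
Let $\sB$ consist of the integers which, for some $i$, have no prime divisor in $\sL_i$, together with the finitely many sets $\sB_\ell$ for $\ell\in\sL_1\cup\dots\cup\sL_d$. Its upper density is at most $\varepsilon$.

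An integer $n\notin\sB$ has a prime divisor $\ell_i\in\sL_i$ for every $i$. By Proposition \ref{prop:small}, the family $(j(x_v))_v$ lies on each $W_{\ell_i}$, and hence on their intersection. The claim follows from the definition of $\Phi$.
\end{proof}

\begin{thm}\label{thm:main}
Let $k$ be a number field and let $(a,b,c)\in(k^\times)^3$ be admissible. For almost all $n$, the curve $F_n\colon aX^n+bY^n+cZ^n=0$ has the following properties.
\begin{enumerate}
\item If a hyperbolic curve $U/k$ has a non-constant $k$-morphism to $F_n$, then every Selmer section of $U/k$ is rational or cuspidal.
\item We have $F_n(\A_k)^{\fcov}_\bullet=F_n(k)$.
\item All points of $F_n(k)$ are trivial.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\varepsilon>0$, and let $\Phi$ and $\sB$ be as in Proposition \ref{prop:finite}. We show that the three properties hold for all sufficiently large $n\notin\sB$. This proves the theorem, since $\varepsilon$ is arbitrary. Let $n\geq4$, so that $F_n$ has genus at least two.

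(1) Extend the morphism to $f\colon C\to F_n$, where $C$ is the smooth completion of $U$. Then $C$ has genus at least two. Let $s$ be a Selmer section of $U/k$ with local points $x_v$. The section $f(s)$ is Selmer with local points $f(x_v)$. Hence, for all finite $v$, the point $x_v$ lies in the finite subscheme $(j\circ f)^{-1}(\Phi)$ of $C$. Now apply Theorem \ref{thm:support}(2).

(2) A point of $F_n(\A_k)_\bullet^{\fcov}$ is the family of local points of a Selmer section. Its components at the finite places therefore lie in $j^{-1}(\Phi)$, and Theorem \ref{thm:support}(1) applies.

(3) Let $P=[X:Y:Z]\in F_n(k)$ with $XYZ\neq0$. The section $s_P$ is Selmer with all local points equal to $P$, so $j(P)\in\Phi(k)$. Thus $\lambda(P)$ lies in a finite set which does not depend on $n$. The same is then true of
\[(X/Z)^n=-c\lambda(P)/a\qquad\text{and}\qquad(Y/Z)^n=-c(1-\lambda(P))/b.\]
The quotient of $k^\times$ by its torsion subgroup is free abelian. So an element of $k^\times$ which is not a root of unity is an $n$-th power for only finitely many $n$. For large $n$ both numbers must therefore be roots of unity, and $P$ is trivial.
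\end{proof}

\begin{cor}\label{cor:fermat}
Theorem A holds.
\end{cor}
\begin{proof}
By Lemma \ref{lem:torsion}, the triple $(1,1,1)$ is admissible, and a trivial point with $XYZ\neq0$ satisfies $[X^n:Y^n:Z^n]=[\omega:\omega^2:1]=[1:\omega:\omega^2]$. Apply Theorem \ref{thm:main}(1) to $U=F_n$ and $U=V_n$, and then use Theorem \ref{thm:main}(3).
\end{proof}

\begin{cor}\label{cor:oneset}
There is a set $\mathscr N$ of density one such that, for every number field $k$ and every admissible triple in $k$, the conclusions of Theorem \ref{thm:main} hold for all but finitely many $n\in\mathscr N$.
\end{cor}
\begin{proof}
There are countably many choices of $(k,a,b,c)$ up to isomorphism. Let $S_1,S_2,\dots$ be their exceptional sets. Choose integers $x_1<x_2<\cdots$ such that, for all $x\geq x_i$, the set $S_1\cup\dots\cup S_i$ has at most $x/i$ elements up to $x$. Let $\mathscr N$ be the complement of $\bigcup_i(S_i\cap[x_i,\infty))$. For $x_i\leq x<x_{i+1}$, it omits at most $x/i$ integers up to $x$.
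\end{proof}

\begin{cor}\label{cor:full}
Assume that every section of a projective curve of genus at least two over a finite extension of any $\Q_p$ is rational, as announced in \cite[Theorem 1.1]{Ope26}. Let $n\geq4$ and $U/k$ be as in Theorem \ref{thm:main}(1). Then every section of $U/k$ is rational or cuspidal.
\end{cor}
\begin{proof}
It suffices to show that every section $s$ of $U/k$ is Selmer. Let $v$ be a place, and let $U'$ be a connected finite \'etale cover of $U_{k_v}$ to which $s_{k_v}$ lifts. The smooth completion of $U'$ has genus at least two and has a section. It therefore has a $k_v$-point, by our assumption if $v$ is finite and by the real section conjecture \cite[Corollary 3.13]{Moc03} if $v$ is real. The inverse limit over all $U'$ of these compact sets of $k_v$-points is non-empty. As in the proof of \cite[Proposition 1]{Sti15}, this means that $s_{k_v}$ is rational or cuspidal.
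\end{proof}

\begin{thebibliography}{AHB85}

\bibitem[AHB85]{AHB85}
L.~M. Adleman and D.~R. Heath-Brown, \emph{The first case of Fermat's last theorem}, Invent. Math. \textbf{79} (1985), 409--416.

\bibitem[BS25]{BS25}
L.~A. Betts and J.~Stix, \emph{Galois sections and $p$-adic period mappings}, Ann. of Math. (2) \textbf{201} (2025), 79--166.

\bibitem[DE36]{DE36}
H.~Davenport and P.~Erd\H{o}s, \emph{On sequences of positive integers}, Acta Arith. \textbf{2} (1936), 147--151.

\bibitem[EO79]{EO79}
P.~Erd\H{o}s and A.~M. Odlyzko, \emph{On the density of odd integers of the form $(p-1)2^{-n}$ and related questions}, J. Number Theory \textbf{11} (1979), 257--263.

\bibitem[FS15]{FS15}
N.~Freitas and S.~Siksek, \emph{The asymptotic Fermat's Last Theorem for five-sixths of real quadratic fields}, Compos. Math. \textbf{151} (2015), 1395--1415.

\bibitem[Gra85]{Gra85}
A.~Granville, \emph{The set of exponents, for which Fermat's last theorem is true, has density one}, C. R. Math. Rep. Acad. Sci. Canada \textbf{7} (1985), 55--60.

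\bibitem[Gro97]{Gro97}
A.~Grothendieck, \emph{Brief an G.~Faltings}, Geometric Galois Actions 1, London Math. Soc. Lecture Note Ser. 242, Cambridge Univ. Press, 1997, 49--58.

\bibitem[HB85]{HB85}
D.~R. Heath-Brown, \emph{Fermat's Last Theorem for ``almost all'' exponents}, Bull. London Math. Soc. \textbf{17} (1985), 15--16.

\bibitem[Hex26]{Hex26}
\emph{Selmer sections of Fermat curves are cuspidal in every degree at least three}, AI-generated preprint coordinated by F.~Alderliefste, Hexagon 2612.01310v4, 2026. Cited after \cite{Zho26}.

\bibitem[HK02]{HK02}
E.~Halberstadt and A.~Kraus, \emph{Courbes de Fermat: r\'esultats et probl\`emes}, J. Reine Angew. Math. \textbf{548} (2002), 167--234.

\bibitem[HR74]{HR74}
H.~Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem[HS12]{HS12}
D.~Harari and J.~Stix, \emph{Descent obstruction and fundamental exact sequence}, The Arithmetic of Fundamental Groups (PIA 2010), Springer, 2012, 147--166.

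\bibitem[Kam92]{Kam92}
S.~Kamienny, \emph{Torsion points on elliptic curves and $q$-coefficients of modular forms}, Invent. Math. \textbf{109} (1992), 221--229.

\bibitem[KL89]{KL89}
V.~A. Kolyvagin and D.~Yu. Logach\"ev, \emph{Finiteness of the Shafarevich--Tate group and the group of rational points for some modular abelian varieties}, Algebra i Analiz \textbf{1} (1989), no.~5, 171--196.

\bibitem[Kra98]{Kra98}
A.~Kraus, \emph{Sur l'\'equation $a^3+b^3=c^p$}, Experiment. Math. \textbf{7} (1998), 1--13.

\bibitem[Maz77]{Maz77}
B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 33--186.

\bibitem[Mer96]{Mer96}
L.~Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. \textbf{124} (1996), 437--449.

\bibitem[MM87]{MM87}
M.~R. Murty and V.~K. Murty, \emph{A variant of the Bombieri--Vinogradov theorem}, Number Theory (Montreal, 1985), CMS Conf. Proc. 7, Amer. Math. Soc., 1987, 243--272.

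\bibitem[Moc03]{Moc03}
S.~Mochizuki, \emph{Topics surrounding the anabelian geometry of hyperbolic curves}, Galois Groups and Fundamental Groups, Math. Sci. Res. Inst. Publ. 41, Cambridge Univ. Press, 2003, 119--165.

\bibitem[Ope26]{Ope26}
OpenAI, \emph{The $p$-adic section conjecture}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem[Ser72]{Ser72}
J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem[SS18]{SS18}
M.~H. \c{S}eng\"un and S.~Siksek, \emph{On the asymptotic Fermat's Last Theorem over number fields}, Comment. Math. Helv. \textbf{93} (2018), 359--375.

\bibitem[Ste26]{Ste26}
B.~Steklov, \emph{Fermat's Last Theorem for Selmer sections}, arXiv:2602.17746, 2026.

\bibitem[Sti15]{Sti15}
J.~Stix, \emph{On the birational section conjecture with local conditions}, Invent. Math. \textbf{199} (2015), 239--265.

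\bibitem[Sto07]{Sto07}
M.~Stoll, \emph{Finite descent obstructions and rational points on curves}, Algebra Number Theory \textbf{1} (2007), 349--391; errata, 2017.

\bibitem[Zho26]{Zho26}
Z.-P. Zhou, \emph{The section conjecture for projective Fermat curves over the rational numbers}, arXiv:2612.37200, 2026.

\end{thebibliography}

\end{document}
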